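\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\DeclareMathOperator\ind{ind}
\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\Ex{Ex}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\SO{SO}
\DeclareMathOperator\pf{pf}
\newcommand\id{\mathrm{id}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\Kap{\mathrm{K}}
\newcommand\Cc{C^\infty_{\mathrm{cpt}}}
\newcommand\Psic{\Psi_{\mathrm{cpt}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Categorified excision by rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Upmeier's excision theorem for the determinant, Pfaffian, and spectral covers of elliptic symbol families. The excision isomorphism is induced by a single unitary operator, the rotation matrix of relative index theory, and its functoriality comes from one explicit homotopy in $\SO(3)$. No adjointness isomorphism, compression of symbols, or pushforward is needed to construct it. The uniqueness clause of the original statement requires one more axiom; we give a counterexample and prove the corrected clause.
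\end{abstract}

\section{Introduction}

The index of elliptic operators obeys a locality law that goes back to Seeley~\cite{See}. Suppose that two compact manifolds $X_\pm$ share an open set $U$ and that each carries two elliptic operators $P_\pm,Q_\pm$. If $P_\pm=Q_\pm$ away from a compact part of $U$, while $P_-=P_+$ and $Q_-=Q_+$ on $U$, then
\begin{equation}\label{eq:classical}
 \ind Q_--\ind P_-=\ind Q_+-\ind P_+.
\end{equation}

To orient moduli spaces one needs an isomorphism in place of this equality. Donaldson~\cite{Don} constructed one for determinant lines, see also Donaldson--Kronheimer~\cite[\S7.1]{DoKr}. The general theorem is due to Upmeier~\cite[Th.~2.10]{Up}. It concerns three kinds of torsor $\lambda(P)$:
\begin{enumerate}
\item[(or)] orientations of the determinant line of a real Fredholm operator,
\item[(pf)] orientations of the kernel of a real skew-adjoint Fredholm operator,
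\item[(sp)] the spectral $\Z$-torsor of a self-adjoint Fredholm operator.
\end{enumerate}
In each case it provides an isomorphism
\[
 \Ex\colon\lambda(P_-)^*\otimes\lambda(Q_-)\longrightarrow\lambda(P_+)^*\otimes\lambda(Q_+)
\]
with seven formal properties, on which the applications in \cite{JTU,JoUp} rest.

The proof in \cite{Up} regards each side of \eqref{eq:classical} as the index of one operator. It identifies $\lambda(P)^*$ with $\lambda(-P^\dagger)$, deforms the symbol of $-P^\dagger\oplus Q$ through elliptic symbols until it is compactly supported in $U$, and passes to the open manifold $U$ by a pushforward isomorphism. These three operations must be constructed and shown to be compatible with one another.\medskip

In this paper we avoid all three by reading \eqref{eq:classical} as
\[
 \ind(Q_-\oplus P_+)=\ind(P_-\oplus Q_+).
\]
Modulo compact operators, these two sums are conjugate by a rotation of the summands, whose angle is $\pi/2$ where $P_\pm$ and $Q_\pm$ differ and $0$ outside $U$. Applying $\lambda$ to the rotation gives $\Ex$. The one property that needs a further idea is functoriality for three manifolds. It compares two paths from $e_1$ to $e_3$ on the sphere $S^2$, one direct and one through $e_2$, and it holds because they are homotopic. The argument is the same in the three cases, and for compact $X_\pm$ it involves no Fredholm theory on open manifolds.\medskip

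The rotation itself is well known. Bunke~\cite{Bun} used it to prove his relative index theorem; see Fries~\cite{Fri} for a recent account and Nazaikinskii~\cite{Naz} for a variant. It also appears in Charbonneau~\cite[App.~B]{Cha}, in an argument that we understand to be Mrowka's. The work closest to ours is Iida--Konno--Mukherjee--Taniguchi~\cite[App.~A]{IKMT}, who use it to identify determinant line bundles on $4$-manifolds. What we add is the proof, for all three types, that the suitably normalized rotation has all seven properties, in particular the homotopy \eqref{eq:homotopy}.\medskip

It is also stated in \cite{Up}, without proof, that the seven properties determine $\Ex$. This clause is false as it stands. In Theorem~\ref{thm:unique} we give a counterexample and show that uniqueness holds after one of the properties is strengthened. Only there do we use compression.

\subsubsection*{Outline of the paper}

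Section~\ref{ssec:symbols} recalls the terminology and Section~\ref{ssec:results} states the results. We prove the excision theorem in Section~\ref{ssec:proof} and treat uniqueness in Section~\ref{ssec:unique}. The proofs use two elementary facts, Proposition~\ref{prop:covers} on Fredholm operators and Lemma~\ref{lem:local} on pseudo-differential operators. These are proved in Section~\ref{sec:covers} and Appendix~\ref{app}, so that no result of \cite{Up} is assumed.

\section{Excision for relative pairs}

\subsection{Elliptic symbol families}\label{ssec:symbols}

Manifolds have positive dimension and no boundary. Sections are tensored with half-densities, so diffeomorphisms act unitarily on $L^2$. As in \cite{AtSi4}, in a \emph{family} of smooth objects over a topological space $Y$ all derivatives along the manifold are jointly continuous. We fix a type $\lambda\in\{\mathrm{or},\mathrm{pf},\mathrm{sp}\}$ throughout.

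\subsubsection{Symbols and identifications}

\begin{dfn}
A \emph{$Y$-family of elliptic symbols} of order $m\in\R$ on $X$ is given by Hermitian bundles $E^0,E^1\to X\times Y$ and a family of isomorphisms $p_\xi\colon E^0_x\to E^1_x$, smooth and positively homogeneous of degree $m$ in $0\ne\xi\in T_x^*X$. In types (or) and (pf) the bundles have orthogonal real structures and $\overline{p_\xi}=p_{-\xi}$. In types (pf) and (sp) we have $E^0=E^1$, with $p^\dagger=-p$ and $p^\dagger=p$ respectively.

We call $p$ \emph{supported in} $A\subset X$ if $m=0$ and $p$ is independent of $\xi$, hence a bundle isomorphism, over $X\setminus A$. On a non-compact manifold all symbols are assumed to be supported in a compact set.
\end{dfn}

\begin{dfn}
Let $p,p'$ be symbol families on $X,X'$ and let $\phi\colon U\to U'$ be a diffeomorphism of open subsets. An \emph{identification} $\Phi\colon p\to p'$ over $\phi$ is a pair of families of unitary bundle isomorphisms $\Phi^0,\Phi^1$ covering $\phi$ with $p'\Phi^0=\Phi^1p$. We require them to be real in types (or), (pf) and equal in types (pf), (sp).
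\end{dfn}

Put $\hat p=p(p^\dagger p)^{-1/2}$. An identification $p\to p'$ is also one $\hat p\to\hat p'$.

\subsubsection{Relative pairs}

\begin{dfn}
A \emph{relative pair} $(p,\Xi,q)$ on $X$ consists of symbol families $p\colon E^0\to E^1$, $q\colon F^0\to F^1$ of the same order and an identification $\Xi\colon p\to q$ over the identity of $X\setminus L$, where $L$ is compact. An \emph{isomorphism}
\[
 \alpha=(\phi,\Pi,\Kap)\colon(p_-,\Xi_-,q_-)\longrightarrow(p_+,\Xi_+,q_+)
\]
of relative pairs on $X_\pm$ is a diffeomorphism $\phi\colon U_-\to U_+$ of open subsets with identifications $\Pi\colon p_-\to p_+$ and $\Kap\colon q_-\to q_+$ over $\phi$, such that
\begin{equation}\label{eq:compatible}
 \Xi_+\Pi=\Kap\,\Xi_-\qquad\text{over }U_-\setminus C.
\end{equation}
Here the \emph{support} $C\subset U_-$ is compact, $L_-\subset C$, and $L_+\subset\phi(C)$.

For $Z$ compact Hausdorff, a \emph{$Z$-deformation} is a $Y\times Z$-family of such data in which the sets and the diffeomorphism may also move with $z\in Z$. Thus $U_\pm$ are open and $L_\pm,C$ are compact in $X_\pm\times Z$, and $\phi$ is a $Z$-family of diffeomorphisms.
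\end{dfn}

\begin{rem}
In type (pf), \cite{Up} asks for $\Phi^1=-\Phi^0$. Such maps are not closed under composition, so we use the later convention of \cite[\S2.1]{Up2}. Data with the opposite sign become data in our sense on negating $p_-$ and $q_+$, and $\pf(-P)\cong\pf(P)$ by Remark~\ref{rem:negative}. They therefore receive excision isomorphisms too, whose properties are to be read for the negated symbols. We shall not need the bounds at infinity that \cite{Up} imposes on compactly supported symbols.
\end{rem}

\subsection{Statement of results}\label{ssec:results}

\subsubsection{The covers}\label{sssec:covers}

Let $G=\Z_2$ in types (or), (pf) and $G=\Z$ in type (sp). Our $G$-torsors are $\Z_2$-graded, $|x|$ denotes the degree, and exchanging $x\otimes x'$ costs $(-1)^{|x||x'|}$. In type (sp) all degrees are zero and there are no signs.

We consider bounded Fredholm operators $P\colon H^0\to H^1$ of Hilbert spaces that are real, real skew-adjoint, or complex self-adjoint, according to the type. An \emph{equivalence} $T\colon P\to P'$ is a pair of unitary (in the real case, orthogonal) operators $T^0,T^1$, equal in types (pf) and (sp), whose \emph{defect} $P'T^0-T^1P$ is compact. It is \emph{strict} if the defect is zero. A family of equivalences is \emph{continuous} if $P$, $P'$, and the defect are norm continuous and $T^0,T^1$ are strongly continuous. We ask no more of $T$ because a moving diffeomorphism acts only strongly continuously on $L^2$.

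\begin{prop}\label{prop:covers}
The graded $G$-torsors $\lambda(P)$, defined in Section~\textup{\ref{sec:covers}}, form a principal $G$-bundle for each norm continuous family $P$. Moreover:
\begin{enumerate}
\item[\textup{(a)}] Equivalences induce graded isomorphisms $\lambda(T)\colon\lambda(P)\to\lambda(P')$, functorially and continuously in families.
\item[\textup{(b)}] There are continuous isomorphisms $\lambda(P)\otimes\lambda(Q)\cong\lambda(P\oplus Q)$ that are associative, graded commutative, and natural for equivalences.
\item[\textup{(c)}] For strict $T$, the map $\lambda(T)$ depends only on the restriction of $T$ to $\Ker P$ and $\Ker P^\dagger$, and $\lambda(-1)x=(-1)^{|x|}x$. For invertible $I$ we have $\lambda(P\oplus I)=\lambda(P)$, continuously in families.
\end{enumerate}
\end{prop}

We omit the isomorphisms (b) from the notation.

Let $p$ have order zero. A \emph{quantization} of $p$ is a classical pseudo-differential operator $P$ of order zero, of the same type and with principal symbol $p$, that is the sum of a bundle map and an operator with Schwartz kernel supported in $A\times A$ for some compact $A\subset X$. We call $A$ a \emph{carrier}. For compact $X$ one simply takes $A=X$. In general $P$ preserves $L^2(A)$ and acts outside $A$ as the invertible bundle map $p$. We always let $P$ act on the $L^2$-sections over a sufficiently large carrier, real ones in types (or) and (pf). By (c), enlarging the carrier does not affect $\lambda(P)$. Neither does passing to $L^2(X)$, under the bounds of \cite{Up}.

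\begin{lem}\label{lem:local}
Quantizations exist, with carrier in any neighborhood of a compact set supporting $p$, and are Fredholm. Locally in the parameter they can be chosen norm continuous with a fixed carrier. If $P,P'$ quantize $p,p'$ on $X,X'$, then $P'a^0-a^1P$ is compact in each of the following cases:
\begin{enumerate}
\item[\textup{(1)}] $X=X'$ and $a^0,a^1$ are smooth bundle maps with $p'a^0=a^1p$.
\item[\textup{(2)}] $a=\Phi f$, where $\Phi\colon p\to p'$ is an identification over $\phi\colon U\to U'$ and $f\in\Cc(U)$.
\end{enumerate}
For families of such data, with $P,P'$ norm continuous and with the carriers and $\supp f$ locally inside fixed compact subsets of $X$, $X'$, and $U$, the operators $a^0,a^1$ are strongly continuous and $P'a^0-a^1P$ is norm continuous.
\end{lem}

By case (1), the identity is an equivalence between any two quantizations of $p$. Hence $\lambda(p):=\lambda(P)$ is a well-defined graded principal $G$-bundle over $Y$. An identification $\Phi$ over a diffeomorphism $X\to X'$ carries a quantization of $p$ to a strictly equivalent one of $p'$, and so induces $\Phi_*\colon\lambda(p)\to\lambda(p')$.

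If $m\ne0$, then $X$ is compact and an operator $P$ with symbol $p$ is Fredholm between the Sobolev spaces of orders $m/2$ and $-m/2$. Identifying both with $L^2$ by $\Lambda=(1+\nabla^\dagger\nabla)^{-m/4}$ turns $P$ into the quantization $\Lambda P\Lambda$ of $|\xi|^{-m}p$. Accordingly $\lambda(p):=\lambda(|\xi|^{-m}p)$. For every $m$ the zeroth-order symbols
\begin{equation}\label{eq:order}
 p^t=(1-t)|\xi|^{-m}p+t\hat p,\qquad t\in[0,1],
\end{equation}
are elliptic of the same type, being $p$ times a positive function of $p^\dagger p$. They depend on $t$ and a Riemannian metric, which together range over a convex set. So path lifting shows that $\lambda(p)$ is independent of the metric, and gives the \emph{reduction of order} isomorphism $\lambda(p)\to\lambda(\hat p)$. It commutes with identifications and sums, because \eqref{eq:order} does when the metric is carried along.

\subsubsection{Excision}

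For a relative pair put $\Delta=\lambda(p)^*\otimes\lambda(q)$. We view $x^*\otimes x'\in\Delta$ as the $G$-map $\lambda(p)\to\lambda(q)$ that takes $x$ to $x'$. Sums are formed with the sign of \cite[Rem.~2.11]{Up}, namely
\begin{equation}\label{eq:sum}
 (\delta\oplus\tilde\delta)(x\otimes\tilde x)=(-1)^{|\delta||\tilde x|}\,\delta(x)\otimes\tilde\delta(\tilde x).
\end{equation}

\begin{thm}[{Upmeier~\cite[Th.~2.10]{Up}}]\label{thm:main}
Let $Y$ be any topological space and let $\alpha=(\phi,\Pi,\Kap)$ be an isomorphism of relative pairs, either of any order on compact manifolds, or with compactly supported symbols of order zero on arbitrary manifolds. Then $\alpha$ induces an isomorphism of graded principal $G$-bundles over $Y$,
\[
 \Ex(\alpha)\colon\lambda(p_-)^*\otimes\lambda(q_-)\longrightarrow\lambda(p_+)^*\otimes\lambda(q_+),
\]
such that the following hold.
\begin{enumerate}
\item[\textup{(i)}] \textup{(Empty support.)} If $C=\emptyset$, then $\Ex(\alpha)$ takes the trivialization $(\Xi_-)_*$ of $\Delta_-$ to the trivialization $(\Xi_+)_*$ of $\Delta_+$.
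\item[\textup{(ii)}] \textup{(Restriction.)} Extending $\alpha$ to larger open sets, with the same support, does not change $\Ex(\alpha)$.
\item[\textup{(iii)}] \textup{(Sums.)} For $\alpha,\tilde\alpha$ over the same $\phi$,
\[
 \Ex(\alpha\oplus\tilde\alpha)(\delta\oplus\tilde\delta)=\Ex(\alpha)\delta\oplus\Ex(\tilde\alpha)\tilde\delta.
\]
\item[\textup{(iv)}] \textup{(Functoriality.)} $\Ex(\beta\circ\alpha)=\Ex(\beta)\circ\Ex(\alpha)$ for composable $\alpha,\beta$.
\item[\textup{(v)}] \textup{(Global excision.)} If $U_\pm=X_\pm$, then $\Ex(\alpha)\delta=\Kap_*\circ\delta\circ\Pi_*^{-1}$.
\item[\textup{(vi)}] \textup{(Deformations.)} For a $Z$-deformation, $\Ex$ is continuous over $Y\times Z$.
\item[\textup{(vii)}] \textup{(Reduction of order.)} The isomorphisms $\lambda(p_\pm)\cong\lambda(\hat p_\pm)$ and $\lambda(q_\pm)\cong\lambda(\hat q_\pm)$ take $\Ex(\alpha)$ to the excision isomorphism of the pairs $(\hat p_\pm,\Xi_\pm,\hat q_\pm)$.
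\end{enumerate}
\end{thm}

\subsubsection{Uniqueness}

The definition of $\Phi_*$ still makes sense for an identification over $\phi\colon U\to U'$, provided that $p,p'$ are supported in compact subsets of $U,U'$. One takes a quantization with carrier $A\subset U$, carries it to $U'$, and extends it by the bundle map $p'$. Then $\Phi$ is a strict equivalence from $L^2(A)$ to $L^2(\phi(A))$.

\begin{thm}\label{thm:unique}
In none of the three types do \textup{(i)--(vii)} determine $\Ex$. However, the isomorphisms constructed below also satisfy
\begin{enumerate}
\item[\textup{(v$'$)}] If $p_\pm,q_\pm$ are supported in compact subsets of $U_\pm$, then $\Ex(\alpha)\delta=\Kap_*\circ\delta\circ\Pi_*^{-1}$.
\end{enumerate}
They are the only ones satisfying \textup{(i)}, \textup{(iii)}, \textup{(v$'$)}, \textup{(vi)}, and \textup{(vii)}, whether or not non-compact manifolds are admitted.
\end{thm}

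\subsection{Proof of Theorem~\ref{thm:main}}\label{ssec:proof}

Let $m=0$ until the last step. We work at one point of $Y$. Continuity over $Y$ will be the case of (vi) in which $Z$ is a point.

\subsubsection{Rotations}

Consider relative pairs $(p_k,\Xi_k,q_k)$ on $X_k$, $k=1,\dots,n$, joined by a chain of composable isomorphisms. We need only $n=2,3$. Use the isomorphisms to identify the open sets with one manifold $U$, all the $p_k|_U$ with one another, and all the $q_k|_U$ with one another. Let $C\subset U$ be a common support. Over $X_k\setminus C$, identify $q_k$ with $p_k$ by $\Xi_k$. Condition \eqref{eq:compatible} says precisely that these identifications are consistent over $U\setminus C$. Choose quantizations and put
\[
 S_i=P_1\oplus\dots\oplus P_{i-1}\oplus Q_i\oplus P_{i+1}\oplus\dots\oplus P_n.
\]

Call a smooth map $g\colon U\to\SO(n)$ \emph{admissible from $i$ to $j$} if $g=1$ outside a compact set and $ge_i=e_j$ near $C$. It acts on tuples of sections by
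\[
 (T_gs)_k=\sum_l g_{kl}s_l\quad\text{on }U,\qquad (T_gs)_k=s_k\quad\text{on }X_k\setminus U.
\]
This is meaningful over $C$, where $E$ and $F$ are not identified, because there $g$ moves the one $F$-valued section from place $i$ to place $j$ and mixes the $E$-valued sections among themselves. We take all carriers to contain $\supp(g-1)$.

\begin{lem}\label{lem:rotation}
$T_g\colon S_i\to S_j$ is an equivalence, $T_{hg}=T_hT_g$ for $h$ admissible from $j$ to $k$, and $\lambda(T_g)$ is constant along paths of admissible maps that are continuous in the supremum norm.
\end{lem}

\begin{proof}
The operator $T_g$ acts pointwise by real orthogonal matrices. So it is unitary, respects the type, and is multiplicative and norm continuous in $g$. Its diagonal entries are as in Lemma~\ref{lem:local}(1). Its other entries are as in Lemma~\ref{lem:local}(2), over $U\setminus C$ if they pass between $E$ and $F$, and over $U$ otherwise. Thus every entry of the defect is compact. The last claim follows from Proposition~\ref{prop:covers}(a), since $G$ is discrete.
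\end{proof}

Let $B=\lambda(p_1)\otimes\dots\otimes\lambda(p_n)$. Define $\iota_i\colon B\otimes\Delta_i\to\lambda(S_i)$ by moving $\delta$ next to $x_i$ and evaluating:
\[
 \iota_i(x_1\otimes\dots\otimes x_n\otimes\delta)
 =(-1)^{|\delta|(|x_{i+1}|+\dots+|x_n|)}\,x_1\otimes\dots\otimes\delta(x_i)\otimes\dots\otimes x_n.
\]
As $B$ is a torsor, there is a unique graded isomorphism $\rho(g)\colon\Delta_i\to\Delta_j$ with
\[
 \lambda(T_g)\circ\iota_i=\iota_j\circ(\id_B\otimes\rho(g)).
\]
It is independent of the quantizations by Proposition~\ref{prop:covers}(a),(b). By Lemma~\ref{lem:rotation} it is homotopy invariant and satisfies $\rho(hg)=\rho(h)\rho(g)$.

\subsubsection{The excision isomorphism}

An \emph{angle function} is a real $\theta\in\Cc(U)$ equal to $\pi/2$ near $C$. Let $R_{ij}(\theta)$ be the rotation of the $(i,j)$-plane with $e_i\mapsto\cos\theta\,e_i+\sin\theta\,e_j$. It is admissible from $i$ to $j$. For $n=2$ we define
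\[
 \Ex(\alpha):=\rho(R_{12}(\theta)).
\]
Angle functions form a convex set, so the choice of $\theta$ is immaterial. So is the choice of $C$, as an angle function for $C\cup C'$ serves for both $C$ and $C'$. With all identifications written out, the operator is
\begin{equation}\label{eq:T}
 T=\begin{pmatrix}\cos\theta\;\Xi_-^{-1}&-\sin\theta\;\Pi^{-1}\\ \sin\theta\;\Kap&\cos\theta\;\Xi_+\end{pmatrix}
 \colon Q_-\oplus P_+\longrightarrow P_-\oplus Q_+,
\end{equation}
and $\delta'=\Ex(\alpha)\delta$ is characterized by
\begin{equation}\label{eq:Ex}
 \lambda(T)\bigl(\delta(x_-)\otimes x_+\bigr)=(-1)^{|\delta||x_+|}\,x_-\otimes\delta'(x_+).
\end{equation}

\subsubsection{Verification of the properties}

\noindent(i) Take $\theta=0$. Then $T=\Xi_-^{-1}\oplus\Xi_+$, and \eqref{eq:Ex} with $\delta=(\Xi_-)_*$ gives $\delta'=(\Xi_+)_*$.

\medskip\noindent(ii) The same $\theta$ gives the same $T$.

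\medskip\noindent(iii) Use a common $\theta$. The operator for $\alpha\oplus\tilde\alpha$ is $T\oplus\tilde T$ with the two middle summands exchanged in source and target. Write $b_\pm,\tilde b_\pm,d,\tilde d$ for the degrees of $x_\pm,\tilde x_\pm,\delta,\tilde\delta$. By \eqref{eq:Ex} and Proposition~\ref{prop:covers}(b), this operator induces
\[
 \delta(x_-)\otimes\tilde\delta(\tilde x_-)\otimes x_+\otimes\tilde x_+
 \longmapsto(-1)^N x_-\otimes\tilde x_-\otimes\delta'(x_+)\otimes\tilde\delta'(\tilde x_+),
\]
where
\begin{align*}
 N&=(\tilde b_-+\tilde d)b_++db_++\tilde d\tilde b_++(b_++d)\tilde b_-\\
 &\equiv d\tilde b_-+(d+\tilde d)(b_++\tilde b_+)+d\tilde b_+\pmod 2.
\end{align*}
In view of \eqref{eq:sum}, this is \eqref{eq:Ex} for $\delta\oplus\tilde\delta$ and $\delta'\oplus\tilde\delta'$.

\medskip\noindent(iv) Take $n=3$. For $i<j$, the map $\rho(R_{ij}(\theta))$ is excision from the $i$-th pair to the $j$-th. Indeed, moving the remaining summand $P_k$ to the front commutes with $\iota_i$ and $\iota_j$, by graded commutativity, and turns the operator into $\id\oplus T$ with $T$ as in \eqref{eq:T}. Now put
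\begin{equation}\label{eq:homotopy}
 g_t=R_{23}\bigl((1-t)\theta+t\tfrac\pi2\bigr)\,R_{12}(\theta)\,R_{23}\bigl(-t\tfrac\pi2\bigr),\qquad t\in[0,1].
\end{equation}
Where $\theta=0$ we have $g_t=1$, and where $\theta=\pi/2$ we have $g_te_1=e_3$. So each $g_t$ is admissible from $1$ to $3$. Since $g_0=R_{23}(\theta)R_{12}(\theta)$ and $g_1=R_{13}(\theta)$,
\[
 \Ex(\beta)\circ\Ex(\alpha)=\rho(g_0)=\rho(g_1)=\Ex(\beta\circ\alpha).
\]

\medskip\noindent(v) Choose $P_-,Q_-$ with a carrier $A\subset U$ containing $C$, carry them over by $\Pi,\Kap$ to get $P_+,Q_+$, and take $\theta=\pi/2$ near $A$. (On compact manifolds, $A=U$ and $\theta\equiv\pi/2$.) Over $A$ the operator $T$ is $(s_1,s_2)\mapsto(-s_2,s_1)$. Outside $A$ the quantizations are the invertible bundle maps $p_\pm,q_\pm$, which $T$ intertwines pointwise. Hence $T$ is strict and all kernels live on $A$. By Proposition~\ref{prop:covers}(b),(c),
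\[
 \lambda(T)\bigl(\delta(x)\otimes x\bigr)=(-1)^{|x|(|x|+|\delta|)+|x|}\,x\otimes\delta(x)=(-1)^{|\delta||x|}\,x\otimes\delta(x).
\]
Comparing with \eqref{eq:Ex} gives $\delta'=\delta$ under the identifications $\Pi_*,\Kap_*$.

\medskip\noindent(vi) Choose an angle function $\theta$ on $U_{-,z_0}$. As $\supp\theta$ and $C$ are compact, $\theta$ is an angle function on $U_{-,z}$ for all $z$ near $z_0$. Choose norm continuous quantizations near $(y_0,z_0)$. Lemma~\ref{lem:local}, applied to the four entries of \eqref{eq:T}, shows that $T$ is a continuous family of equivalences. So $\lambda(T)$ is continuous, and therefore so is $\Ex$.

\medskip\noindent(vii) For $m=0$, apply (vi) to the deformation $(p_\pm^t,\Xi_\pm,q_\pm^t)$ of \eqref{eq:order}. For $m\ne0$, take (vii) as the definition of $\Ex$, as in \cite{Up}. Properties (i)--(vi) carry over, since reduction of order is continuous and commutes with identifications and sums.\qed

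\subsection{Proof of Theorem~\ref{thm:unique}}\label{ssec:unique}

\subsubsection{A second solution of (i)--(vii)}

Write $G$ additively. For a relative pair on $X$, let $c\in G$ be the class of $\rank F^0-\rank E^0$ if $X$ is connected, and $0$ otherwise. Shift each $\Ex(\alpha)$ by $c_+-c_-$. The shift is zero in the situations of (i) and (v). It is additive under sums and compositions, locally constant in families, and unaffected by restriction and reduction of order. So the shifted maps satisfy (i)--(vii).

Now let $X_-=S^1$ and $X_+=S^1\sqcup S^1$, with $L_\pm=U_\pm$ the first circle and $\phi,\Pi,\Kap$ the identity. Let all bundles be zero, except that $F^0_\pm=F^1_\pm$ is the trivial line bundle on the first circle. There put $q_\pm=i\xi/|\xi|$ in types (or), (pf) and $q_\pm=1$ in type (sp). Then $c_-=1$ and $c_+=0$, so the shift is not zero.

\subsubsection{The corrected statement}

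The proof of (v) above proves (v$'$) word for word.

For uniqueness we use a form of the compression in \cite[\S7.1]{DoKr} and \cite[Prop.~2.14]{Up}. By (vii) we may assume $m=0$. Let $\epsilon=-1$ in type (pf) and $\epsilon=1$ otherwise, and put $\check p=-\epsilon p^\dagger$ and $\check\Pi=(\Pi^1,\Pi^0)$. Then $\check\alpha=(\phi,\check\Pi,\check\Pi)$ is an isomorphism of the pairs $(\check p_\pm,\id,\check p_\pm)$ with empty support. Choose $\chi\in\Cc(U,[0,1])$ equal to $1$ near $C$. On each of $X_\pm$ put $s=t(1-\chi)$ for $t\in[0,1]$, and
\[
 p_t=\begin{pmatrix}(1-s)p&s\\ \epsilon s&(1-s)\check p\end{pmatrix},\qquad
 q_t=\begin{pmatrix}(1-s)q&s\,\Xi^1\\ \epsilon s\,(\Xi^0)^{-1}&(1-s)\check p\end{pmatrix}.
\]
These have the given type. The symbol $p_t$ is elliptic, since
\[
 p_t^\dagger p_t=s^2+(1-s)^2(p^\dagger p\oplus pp^\dagger).
\]
So is $q_t$, which equals $q\oplus\check p$ near $C$ and is identified with $p_t$ by $\Xi\oplus\id$ outside $C$. By \eqref{eq:compatible}, $\alpha\oplus\check\alpha$ is an isomorphism of the pairs $(p_{\pm,t},\Xi_\pm\oplus\id,q_{\pm,t})$ for all $t$.

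At $t=1$ all four symbols are supported in $\supp\chi$. Two systems of excision isomorphisms therefore agree at $t=1$ by (v$'$), and hence at $t=0$ by (vi). They agree on $\check\alpha$ by (i), so they agree on $\alpha$ by (iii).\qed

\begin{rem}
Under the hypothesis of (v$'$), the whole deformation used in \cite{Up} is supported in $U_\pm$. The compatibilities in \cite[Th.~2.8(iv), Cor.~2.9]{Up} then show that Upmeier's map satisfies (v$'$). In types (or) and (sp) it therefore equals ours, once the same trivializations are used in (i).
\end{rem}

\section{Determinant, Pfaffian, and spectral covers}\label{sec:covers}

The definitions below are the usual ones, from \cite{BiFr,Fre} in the first two cases and from \cite{Up} in the third. We phrase them so that the three can be handled together.

\subsection{Sign convention}

Let $V=(V^0,V^1)$ be a pair of finite-dimensional inner product spaces, with $V^0=V^1$ in types (pf) and (sp). Write $o(\cdot)$ for the torsor of orientations, graded by the dimension. In the three types we put, respectively,
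\[
 \ell(V)=o(V^0)\otimes o(V^1)^*,\qquad \ell(V)=o(V^0),\qquad \ell(V)=\Z.
\]
Isometries act on orientations as usual, and trivially on $\Z$. In particular $-1$ acts by $x\mapsto(-1)^{|x|}x$. The product $\ell(V)\otimes\ell(W)\to\ell(V\oplus W)$ is addition in type (sp), the wedge product in type (pf), and in type (or) it is
\[
 (v_0\otimes v_1^*)\cdot(w_0\otimes w_1^*)=(-1)^{|v_1|(|w_0|+|w_1|)}(v_0\wedge w_0)\otimes(v_1\wedge w_1)^*.
\]
Counting signs shows that it is associative and graded commutative.

An invertible operator $I\colon W^0\to W^1$ of the given type determines an element $\omega(I)\in\ell(W)$ of even degree. In the three types it is $w\otimes(Iw)^*$, the orientation of the symplectic form $\langle I\cdot,\cdot\rangle$, and the number of positive eigenvalues of $I$. It is continuous in $I$, preserved by isometries, and satisfies $\omega(I\oplus I')=\omega(I)\cdot\omega(I')$.

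\subsection{Construction}

For a Fredholm operator put $\lambda(P)=\ell(\Ker P,\Ker P^\dagger)$. Call $\mu>0$ a \emph{cut} if $\mu^2$ is not in the spectrum of $P^\dagger P$ and the spectral subspaces $V_\mu^0,V_\mu^1$ of $P^\dagger P,PP^\dagger$ for $[0,\mu^2)$ are finite-dimensional. Since $P$ is Fredholm, every small $\mu$ is a cut. In a norm continuous family a cut remains a cut nearby, and $V_\mu$ is a pair of vector bundles, because the spectral projections are contour integrals of resolvents.

The operator $P$ is invertible on the orthogonal complement $W_\mu$ of the kernels in $V_\mu$. We topologize $\lambda(P)$ by the charts
\begin{equation}\label{eq:chart}
 \lambda(P)\longrightarrow\ell(V_\mu),\qquad x\longmapsto x\cdot\omega(P|_{W_\mu}).
\end{equation}
For cuts $\mu<\nu$, the change of chart is multiplication by the continuous section $\omega(P|_{V_\nu\ominus V_\mu})$. We thus obtain a principal $G$-bundle of locally constant degree.

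\begin{rem}\label{rem:negative}
In type (pf), negating $P$ multiplies \eqref{eq:chart} by $(-1)^{\dim W_\mu/2}$. So multiplication by $(-1)^{\lfloor\dim\Ker P/2\rfloor}$ is a continuous isomorphism $\pf(-P)\to\pf(P)$, given in the charts by $(-1)^{\lfloor\dim V_\mu/2\rfloor}$.
\end{rem}

\subsection{Proof of Proposition~\ref{prop:covers}}

Define the sum isomorphism by the product for $\ell$, and $\lambda(T)$ for strict $T$ by restriction to the kernels. Since the elements $\omega$ are even and multiplicative, the charts for a common cut turn these maps into the product for $\ell(V_\mu)$ and into $\ell(T|_{V_\mu})$. Both are continuous; for the second, strong continuity of $T$ suffices because $V_\mu$ has finite rank. An invertible summand does not change $V_\mu$ for small $\mu$. This proves (c), and (a), (b) for strict equivalences.

A general equivalence $T\colon P\to P'$ is a strict equivalence from $P$ to
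\[
 P''=T^1P(T^0)^{-1}=P'-(P'T^0-T^1P)(T^0)^{-1}.
\]
Define $\lambda(T)$ as $\lambda(P)\to\lambda(P'')$ followed by path lifting along the segment from $P''$ to $P'$. The compact perturbations of $P'$ of the given type form an affine space of Fredholm operators, so any other path in this space gives the same map. Strict equivalences and sums are continuous and hence commute with path lifting. Functoriality and naturality follow.

For continuity we use the following fact, which holds because bounded strong convergence is uniform on compact sets:
\begin{enumerate}
\item[($*$)] If $k_y$ is a norm continuous family of compact operators and $v_y$ is bounded and strongly continuous, then $v_yk_y$ and $k_yv_y^\dagger$ are norm continuous.
\end{enumerate}
For a continuous family of equivalences, ($*$) shows that $P''$ is norm continuous. The segments then form a norm continuous family over $Y\times[0,1]$, and $\lambda(T)$ is continuous by the homotopy lifting property of coverings.\qed

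\appendix
\section{Pseudo-differential operators}\label{app}

Let $\Psic$ denote the classical pseudo-differential operators of order zero with compactly supported Schwartz kernel. Over a compact subset of $X$, the bundles in a family are isometric for nearby parameters, and two such identifications differ by a norm continuous family. So continuity of operators has an unambiguous meaning. We use the following standard facts, see \cite[\S5]{AtSi1}, \cite[\S1]{AtSi4}, and \cite[\S18.1]{Hor}.
\begin{enumerate}
\item[(A1)] Operators in $\Psic$ are bounded on $L^2$, and compact if their principal symbol vanishes. The class is preserved by composition, adjoints, multiplication by smooth bundle maps, and conjugation by bundle isomorphisms covering diffeomorphisms. The principal symbol respects these operations.
\item[(A2)] A family of smooth homogeneous symbols of degree zero vanishing outside a compact set $N\subset X$ is, locally in the parameter, the principal symbol of a norm continuous family in $\Psic$. The kernels can be taken to be supported in $A\times A$, for any compact neighborhood $A$ of $N$.
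\item[(A3)] A norm continuous family in $\Psic$ with kernels supported in a fixed compact set stays norm continuous when conjugated by a family of unitary bundle isomorphisms covering a family of diffeomorphisms.
\end{enumerate}

\begin{proof}[Proof of Lemma~\textup{\ref{lem:local}}]
Choose $\chi\in\Cc(X)$, supported in the given neighborhood and equal to $1$ near the compact set supporting $p$. Apply (A2) to $\chi p$ and add the bundle map $(1-\chi)p$. Averaging with the complex conjugate and with plus or minus the adjoint, as the type demands, gives a quantization $P$. By (A1), a quantization of $p^{-1}$ inverts $P$ modulo compact operators over a common carrier. So $P$ is Fredholm there, and so is its direct summand over any smaller carrier.

In case (1), $P'a^0-a^1P$ lies in $\Psic$ and has principal symbol zero, so it is compact. In families, each factor is norm continuous over the carrier.

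In case (2), choose $h\in\Cc(U,[0,1])$ equal to $1$ on $\supp f$, locally independent of the parameter. Put $v=\Phi h$ and $f'=f\circ\phi^{-1}$, extended by zero. Then $a=vf=f'v$ and $v^\dagger v=h^2$, whence
\[
 P'a^0-a^1P=\bigl[P'f'-v^1fP(v^0)^\dagger\bigr]v^0-v^1\bigl[fP(1-h^2)\bigr].
\]
The operator $v^1fP(v^0)^\dagger$ is the conjugate of $fPh$ by $\Phi$ and has principal symbol $f'p'$. Thus both brackets lie in $\Psic$ and have principal symbol zero, so they are compact. In families they are norm continuous by (A3). The operators $v$ and $v^\dagger$ have norm at most one and are strongly continuous, as one sees on continuous sections with compact support. Hence $a$ is strongly continuous, and ($*$) finishes the proof.
\end{proof}

\end{document}
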